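\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Laz}{\mathbb{L}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ch}{\mathrm{ch}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Equivariant Algebraic Cobordism and Weyl Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the subrings of $\Q$ over which equivariant algebraic
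cobordism for a split reductive group is always the Weyl invariant part
of the theory for a maximal torus. We show that integrally this fails
even for a point: the map $\Omega^*(BG)\to\Omega^*(BT)^W$ is not
surjective for a group of the form $\SL_2^9/\mu_2^4$.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{HML} Heller and Malag\'on-L\'opez extend the algebraic
cobordism of Levine-Morel \cite{LM} to schemes with a group action. For
a split reductive group $G$ with maximal torus $T$ and Weyl group $W$
they consider the restriction map
\[
  \res:\Omega^G_*(X)\longrightarrow\Omega^T_*(X)^W .
\]
They prove that for smooth $X$ it is bijective with rational
coefficients, and injective integrally if $G$ is special
\cite[Theorem 33]{HML}. For special $G$ they obtain bijectivity under
further hypotheses, which hold when $X$ is a point
\cite[Remark 35]{HML}. In this paper we find exactly which primes must
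be inverted in their theorem, and we show that the map need not be
surjective integrally even when $X$ is a point.

In Section \ref{secthree} we treat arbitrary $G$-schemes. Let $\tau_G$
be the torsion index, and suppose that $G$ is not a torus. In Theorem
\ref{coeff} we show that $\res$ is bijective for all $X$, with
coefficients in $R\subseteq\Q$, if and only if $2\tau_G$ is invertible
in $R$. At each prime dividing $2\tau_G$ surjectivity fails for some
smooth $X$.

The examples used there are built from torsion classes. For a point the
target is torsion-free, and surjectivity would say that every Weyl
invariant power series is a characteristic class of $G$-bundles. The
corresponding statement for representation rings is true for every $G$.
It is false for Chow rings \cite{Ya} and for integral cohomology
\cite{Fe,BW}, but this does not decide the question for cobordism,
because an invariant polynomial need not lift to an invariant of the
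universal formal group law. Our main result, Theorem \ref{point} in
Section \ref{secfour}, is that the statement is false for cobordism as
well. For a quotient of $\GL_2^9$ by a central torus we construct a
class in $\Omega^{23}(BT)^W$ which comes neither from algebraic nor from
complex cobordism of $BG$. Surjectivity also fails for the derived
group $\SL_2^9/\mu_2^4$.

The construction takes place first on the centralizer of an involution.
There we produce a cubic invariant, using the fact that the cohomology
of $BU\langle6\rangle$ is even. A congruence for representations, based
on the magic square of Mermin and Peres \cite{Me}, shows that it is not
a characteristic class. A transfer then carries the example to $G$.
Our example is $2$-primary. We do not decide whether surjectivity for a
point can fail at an odd prime, or for a simple group.

The rational theorem was proved independently, for all schemes, by
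Krishna \cite{Kr}. After inverting $\tau_G$, Preygel \cite{Pr} proves
the isomorphism for a point and describes the image of pull-back to a
flag bundle by divided differences; see also \cite{CPZ}, and
Holm-Sjamaar \cite{HS} for singular cohomology. The sufficiency half of
Theorem \ref{coeff} is a modest refinement of these arguments. To our
knowledge the necessity half and Theorem \ref{point} are new. The
integral map for a point was studied by Yagita \cite{Ya}, mainly for
spin groups, and recent results on its Chow analogue are in \cite{Ba}.
Our congruence is related to torsion in $\CH^2$ of the classifying stack
of a non-split torus, of which Scavia \cite{Sc} gave the first example.

\vspace{.2cm}
{\bf Notation and Conventions.}
The ground field $k$ has characteristic zero. As in \cite{HML},
$G$-schemes are quasi-projective and carry a linearized ample line
bundle. The group $G$ is connected and split reductive, $B\supseteq T$
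is a Borel subgroup, $N=\dim G/B$, and $M$ is the character lattice of
$T$. We write $\Laz$ for the Lazard ring and $R$ for a subring of $\Q$.
Numbered references to \cite{HML} follow its arXiv version.

\section{Preliminaries}

\subsection{Equivariant Cobordism}

\subsubsection{}\label{basic}
Let $\{(V_i,U_i)\}$ be a good system of representations for $G$. For a
closed subgroup $H\subseteq G$ put
\[
 \Omega^H_n(X)_R=\varprojlim_i\,
 \bigl(\Omega_{n+\dim U_i-\dim H}(X\times^HU_i)\otimes R\bigr),
\]
and let $\Omega^H_*(X)_R$ be the direct sum over $n$. For smooth $X$ we
also index by codimension, and we write $\Omega^*(BH)=\Omega^*_H(k)$.
If $X\to X/H$ is a principal bundle, the tower is eventually constant
with value $\Omega_*(X/H)\otimes R$ \cite[Propositions 15, 27]{HML}.
We use the localization sequence only for ordinary cobordism, so the
gap in its equivariant version noted in \cite{KR} does not affect us.

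For smooth $Y$ we have $\Omega^*(Y)\otimes_\Laz\Z=\CH^*(Y)$, and
$\Omega^n(Y)=0$ for $n>\dim Y$ \cite{LM}. Hence an element of
$\Omega^0(Y)$ which vanishes in $\CH^0(Y)$ is nilpotent.

\subsubsection{}
Let $Y'\to Y$ be flat, with $Y$ smooth. Then $\Omega_*(Y')$ is an
$\Omega^*(Y)$-module, by external product and pull-back along the
graph. Let $\beta:Y_1\to Y$ be projective with $Y_1$ smooth, and let
$\beta'$ be its base change to $Y'$. The graph is transverse to
$\mathrm{id}\times\beta$, so
\begin{equation}\label{proj}
 \beta'_*(u\cdot\beta'^*z)=\beta_*(u)\cdot z
 \qquad\text{for } u\in\Omega^*(Y_1),\ z\in\Omega_*(Y').
\end{equation}

\subsection{Tori and Flag Varieties}

\subsubsection{}
For $\lambda\in M$ let $x_\lambda\in\Omega^1(BT)$ be its first Chern
class. The ring $S=\Omega^*(BT)$ is the graded power series ring over
$\Laz$ on the $x_\lambda$, for $\lambda$ in a basis of $M$. It is
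identified with $MU^{2*}(BT(\C))$, compatibly with automorphisms of
$M$. For $f\in S^n$ we write $\bar f$ for its image in
$\CH^n(BT)=\Sym^nM$ and call it the \emph{leading term}. We view
$\bar f$ as a polynomial function of cocharacters.

\subsubsection{}\label{torsion}
The \emph{torsion index} $\tau_G$ is the positive generator of the image
of $\Sym^NM\to\CH^N(G/B)=\Z$. It equals $1$ exactly when $G$ is special
\cite{Gr}. We use the divided differences
$\partial_\alpha=(1-s_\alpha)/\alpha$ on $\Sym M$ and their composites
$\partial_w$. For simple $\alpha$, the operator
$\partial_\alpha\partial_w$ is $\partial_{s_\alpha w}$ if $s_\alpha w$
is longer than $w$, and is zero otherwise. For the longest element,
$\partial_{w_0}:\Sym^NM\to\Z$ is the map above, up to sign \cite{De}.

Pull-back identifies $\Omega^B_*(X)_R$ with $\Omega^T_*(X)_R$
\cite[Lemma 31]{HML}. The flag bundles
$\pi:X\times^BU_i\to X\times^GU_i$ therefore give a push-forward
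$\pi_*:\Omega^T_*(X)_R\to\Omega^G_*(X)_R$, and $\res=\pi^*$.

\section{Reduction to a Torus Action}\label{secthree}

\begin{theorem}\label{coeff}
Suppose that $G$ is not a torus. The following are equivalent.
\begin{enumerate}
\item $2\tau_G$ is invertible in $R$.
\item $\res:\Omega^G_*(X)_R\to\Omega^T_*(X)_R^W$ is bijective for every
$G$-scheme $X$.
\item This map is surjective for every smooth $G$-scheme $X$.
\end{enumerate}
\end{theorem}

Clearly (2) implies (3). The other two implications are proved in the
next two subsections.

\subsection{Sufficiency}

\begin{proposition}\label{pushpull}
Let $X$ be a $G$-scheme, let $u\in S$, and put
$j=\pi_*(u)\in\Omega^*(BG)$.
\begin{enumerate}
\item For $y\in\Omega^G_*(X)_R$ we have $\pi_*(u\cdot\res(y))=jy$.
\item For $z\in\Omega^T_*(X)^W_R$ we have $2\,\res(\pi_*(uz))=2jz$. If
$\Omega^T_*(X)_R$ has no $2$-torsion, then $\res(\pi_*(uz))=jz$.
\end{enumerate}
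\end{proposition}

\begin{proof}
Fix $U=U_i$ and put $E=X\times U$, $Q=E/G$ and $P=E/B$. The map
$Q\to U/G$ is flat, so (1) is a case of \eqref{proj}.

For a simple root $\alpha$ let $G_\alpha\supseteq B$ be the minimal
parabolic subgroup, and let $\rho:P\to P_\alpha=E/G_\alpha$ be the
projection. Say that $z\in\Omega_*(P)\otimes R$ \emph{descends along
$\alpha$} if its two pull-backs to $P\times_{P_\alpha}P$ agree.

Let $\phi:E/T\to P$ be the projection. The scheme
$(E/T)\times_{P_\alpha}P$ is a projective line bundle over $E/T$, with
projections $q$ to $E/T$ and $r$ to $P$. The two $T$-fixed points of
$G_\alpha/B$ give disjoint sections of $q$, whose composites with $r$
are $\phi$ and $\phi\circ s_\alpha$. Their union is the zero divisor of
a section of the relative tangent bundle, because $G_\alpha/B$ has a
$T$-invariant vector field with simple zeros at the fixed points. So if
$\kappa$ is the first Chern class of the relative tangent bundle of
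$\rho$, then
\[
 \phi^*\rho^*\rho_*(\kappa z)=q_*r^*(\kappa z)=\phi^*z+s_\alpha\phi^*z .
\]
If $z$ is invariant, it follows that $2z=\rho^*\rho_*(\kappa z)$, and
so $2z$ descends along $\alpha$. By the projective bundle formula the
inverse limit of the groups $\Omega_*(P\times_{P_\alpha}P)\otimes R$ is
a sum of two copies of $\Omega^T_*(X)_R$. If the latter has no
$2$-torsion, then $z$ itself descends along $\alpha$ at every level.

It remains to prove that $\pi^*\pi_*(uz)=jz$ whenever $z$ descends along
every simple root. Put $\zeta=\pr_1^*z-\pr_2^*z$ on $P\times_QP$. For
$w\in W$ choose a reduced word $s_{\alpha_1}\cdots s_{\alpha_m}$, and
let
\[
 \beta_w:P\times_{P_{\alpha_1}}P\times\cdots\times_{P_{\alpha_m}}P
 \longrightarrow P\times_QP
\]
be given by the first and last projections. Consecutive pull-backs of
$z$ agree, so $\beta_w^*\zeta=0$.

When $X$ is a point, $\beta_w$ is the Bott-Samelson resolution of the
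closure of a Bruhat stratum, and is an isomorphism over that stratum.
By localization and induction on the strata, we can write
$1=\sum_w(\beta_w)_*(c_w)$ in this case. For general $X$, formula
\eqref{proj} now gives
$\zeta=\sum_w(\beta_w)_*(c_w\cdot\beta_w^*\zeta)=0$. Therefore
\[
 \pi^*\pi_*(uz)=\pr_{1*}(\pr_2^*u\cdot\pr_2^*z)
 =\pr_{1*}(\pr_2^*u\cdot\pr_1^*z)=\pi^*(j)\cdot z. \qedhere
\]
\end{proof}

\begin{corollary}\label{suff}
If $\tau_G$ is invertible in $R$, then $\res$ is split injective and its
cokernel in $\Omega^T_*(X)_R^W$ is killed by $2$. It is bijective if
$\Omega^T_*(X)_R$ has no $2$-torsion.
\end{corollary}

\begin{proof}
Choose $u\in S^N$ whose leading term has degree $\tau_G$ on $G/B$. By
\S\ref{basic}, $j-\tau_G$ is nilpotent at each level. Hence $j$ is a
unit with coefficients in $R$, and Proposition \ref{pushpull} applies.
\end{proof}

This proves that (1) implies (2) in Theorem \ref{coeff}. For special
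groups it also replaces the hypotheses of \cite[Remark 35]{HML} by the
absence of $2$-torsion.

\subsection{Necessity}

Suppose that a prime $p$ dividing $2\tau_G$ is not invertible in $R$.
Then $R\subseteq\Z_{(p)}$. Localization commutes with taking invariants,
so by \S\ref{basic} the next two lemmas show that (3) fails for the
$G$-scheme $X=E\times Y$, where $G$ acts trivially on $Y$.

\begin{lemma}
If $p$ divides $2\tau_G$ and $G\neq T$, there are a principal $G$-bundle
$E\to Q$ over a smooth variety and a homogeneous $W$-invariant class
$\xi\in\CH^*(E/T)/p$ which is not pulled back from $Q$.
\end{lemma}

\begin{proof}
For $p=2$ take $E=G$, and let $\xi$ be the nonzero element of
$\CH^N(G/T)/2=\F_2$.

Suppose that $p$ divides $\tau_G$. Let $U=U_i$, and let $U_K$ be the
generic fiber of $U\to U/G$. Since $U$ is open in a representation, the
ring $\CH^*(U_K/T)=\CH^*(U_K/B)$ is a quotient of $\Sym M$. Hence the
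degrees of zero-cycles on $U_K/B$ form the group $\tau_G\Z$. An element
$u\in\Sym^NM$ of degree $\tau_G$ is therefore nonzero in
$\CH^*(U_K/T)/p$.

As in the theory of generalized invariants \cite{KP}, choose $w$ of
maximal length such that $\xi=\partial_wu$ is nonzero in this ring.
Since $\partial_{w_0}u=\pm\tau_G$, we have $w\ne w_0$, so $\xi$ has
positive codimension. By maximality,
$\xi-s_\alpha\xi=\alpha\,\partial_\alpha\partial_wu$ vanishes in this
ring for every simple root $\alpha$. These finitely many relations hold
over a dense open subscheme $Q\subseteq U/G$. Let $E$ be its preimage in
$U$. A class of positive codimension pulled back from $Q$ vanishes on
the generic fiber, and $\xi$ does not.
\end{proof}

\begin{lemma}
For $E\to Q$ and $\xi$ as above there is a smooth variety $Y$ such that
$\Omega^*(Q\times Y)\otimes\Z_{(p)}\to
(\Omega^*(E/T\times Y)\otimes\Z_{(p)})^W$ is not surjective.
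\end{lemma}

\begin{proof}
Let $BP^*=\Omega^*\otimes_\Laz\Z_{(p)}[v_1,v_2,\dots]$ be algebraic
Brown-Peterson theory, and put $v_0=p$. Quillen's idempotent gives a map
$BP^*\to\Omega^*\otimes\Z_{(p)}$ which commutes with pull-backs and with
the maps to Chow groups \cite{VY}. It is therefore enough to find an
invariant class in $BP^*(E/T\times Y)$ whose image in $\CH^*/p$ is not
pulled back from $Q\times Y$.

We use products of lens spaces, following Conner-Floyd \cite{CF}. Choose
$m$ with $p^m-1>\dim E/T$, and put $Y=\prod_{j=0}^{m-1}Y_j$, where $Y_j$
is the complement of the zero section of $\mathcal O(-p)$ on
$\P^{p^j}$. The class $t_j=c_1(\mathcal O(-1))$ satisfies
$t_j^{p^j+1}=0$ and $[p](t_j)=0$. Modulo $v_0,\dots,v_{j-1}$, the series
$[p](t)$ begins with $v_jt^{p^j}$. Induction on $j$ shows that
$\prod_{i\le j}t_i^{p^i}$ is killed by $v_0,\dots,v_j$. Put
$y=\prod_{j<m}t_j^{p^j}$.

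Let $\xi$ have codimension $d$, and lift it to
$\tilde\xi\in BP^d(E/T)$. For $w\in W$ we have
$w\tilde\xi-\tilde\xi\in\sum_jv_jBP^{d+p^j-1}(E/T)$, and the terms with
$j\ge m$ vanish. So $\tilde\xi\times y$ is invariant. For every smooth
$Y'$, the ring $\CH^*(Y'\times Y)/p$ is free over $\CH^*(Y')/p$ on the
monomials dividing $y$. Hence $\xi\times y$ is not a pull-back.
\end{proof}

This completes the proof of Theorem \ref{coeff}.

\section{Weyl Invariants in the Coefficient Ring}\label{secfour}

Let $\Pi=\{1,2,3\}^2$. Call the three rows and the three columns of
$\Pi$ \emph{lines}, and let $\ell_0$ be the third row. From now on
\[
 Z=\Bigl\{(z_i)\in\G_m^\Pi:\ \prod_{i\in\ell}z_i=1
 \text{ for every line }\ell\Bigr\},
 \qquad G=\GL_2^\Pi/Z,
\]
and $T$ is the image of the diagonal torus. Note that $Z\cong\G_m^4$,
the coordinates in a $2\times2$ corner being free.

\begin{theorem}\label{point}
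\begin{enumerate}
\item There is a class $F\in\Omega^{23}(BT)^W$ whose leading term is not
congruent modulo $2$ to the restriction of any element of
$\CH^{23}(BG)$. In particular $\Omega^*(BG)\to\Omega^*(BT)^W$ is not
surjective.
\item For $k=\C$, the class $F$ is not in the image of
$MU^{46}(BG)\to MU^{46}(BT)^W$.
\item Restriction to the Weyl invariants is also not surjective for the
algebraic cobordism of the derived group $\SL_2^9/\mu_2^4$.
\end{enumerate}
\end{theorem}

The proof is given in \S\ref{final}. We first find a relation satisfied
by all characteristic classes, and then an invariant which violates it.

\subsection{Weights and Orbits}

Let $D\subseteq\Z^\Pi$ be spanned by the indicator functions of the
lines. The quotient $\Z^\Pi/D$ is the character group of $Z$, so it is
torsion-free. For $\lambda=(a_i,b_i)_{i\in\Pi}\in(\Z^2)^\Pi$ put
$d_i=a_i+b_i$ and $r_i=a_i-b_i$. Then
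\[
 M=\{\lambda:\ d=(d_i)\in D\},
\]
and the $i$-th generator of $W=\F_2^\Pi$ exchanges $a_i$ and $b_i$. Let
$e_i$ and $e'_i$ be the cocharacters with
$\langle\lambda,e_i\rangle=a_i$ and $\langle\lambda,e'_i\rangle=b_i$.

Let $\Gamma\subseteq W$ consist of the elements whose sum along every
line is zero, and let $\epsilon_i:\Gamma\to\F_2$ be the coordinates.
The permutation matrices give a subgroup $C=T\rtimes\Gamma$ of $G$.

A sum modulo $2$ of lines can be written with at most one row, since
the sum of all six lines is zero. With $n$ columns, its support has $3n$
elements if there is no row, and $3+n$ elements if there is one. So a
nonzero sum has at least three elements in its support, with equality
only for a line. In particular the $\epsilon_i$ are nonzero and
pairwise distinct.

Let $O\subseteq M$ be a $\Gamma$-orbit. The vector $d$ is constant on
$O$. Put $\Sigma_O=\{i:d_i\text{ is odd}\}$. The stabilizer $\Gamma_O$
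is the common kernel of the $\epsilon_i$ with $r_i\ne0$. These
$\epsilon_i$ span a group of order $|O|$, and they include those with
$i\in\Sigma_O$. Thus $|\Sigma_O|\le|O|-1$, and we obtain the following.

\begin{lemma}\label{orbits}
If $|O|\le2$, then $d\in2D$. If $|O|=4$, then either $\Sigma_O$ is
empty, or it is a line $\ell$ and
$\Gamma_O=\bigcap_{i\in\ell}\ker\epsilon_i$. \qed
\end{lemma}

\subsection{A Congruence for Representations}

Put $v_+=\sum_{i\in\ell_0}e_i$ and $v_-=\sum_{i\in\ell_0}e'_i$. For
$q\in\Sym^3M\otimes\Q$ define
\[
 \nu(q)=q(v_+)-q(v_-).
\]
This is an integer when $q\in\Sym^3M$. For an element $V$ of $\Z[M]$ or
of the representation ring $\Rep(C)$, let
$\ch_3(V)=\frac16\sum\mu^3$, the sum being over the weights of $V$ with
their multiplicities.

Let $O$ be an orbit, and let $r_1,r_2,r_3$ be the coordinates $r_i$ of
$\mu\in O$ for $i\in\ell_0$. With $\sigma=r_1+r_2+r_3$ and
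$\delta=\sum_{i\in\ell_0}d_i$ we have
$\langle\mu,v_\pm\rangle=(\delta\pm\sigma)/2$, so
$\nu(\mu^3)=(3\delta^2\sigma+\sigma^3)/4$. The product $r_1r_2r_3$ is
constant on $O$. Every other monomial occurring in $\sigma$ or
$\sigma^3$ transforms by a nontrivial character of $\Gamma$, and so sums
to zero. Hence
\begin{equation}\label{nu}
 \nu\Bigl(\frac16\sum_{\mu\in O}\mu^3\Bigr)=\frac{|O|}{4}\,r_1r_2r_3 .
\end{equation}
If this is nonzero then $|O|\ge4$. It is therefore an integer, and by
Lemma \ref{orbits} it is odd exactly when $|O|=4$ and
$\Sigma_O=\ell_0$.

\begin{proposition}\label{congruence}
Let $V\in\Rep(C)$ satisfy $c_1(V)=c_2(V)=0$, either in $\CH^*(BC)$ or,
for $k=\C$, in $H^*(BC;\Z)$. Then $\nu(\ch_3V)$ is even.
\end{proposition}

\begin{proof}
For $b\in\{1,2,3\}$ let $g_{(1,b)}=g_{(3,b)}\in\Gamma$ be the indicator
function of $\{2,3\}\times(\{1,2,3\}-\{b\})$, and let $g_{(2,b)}=0$.
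Inspection gives three properties.
\begin{enumerate}
\item[(a)] $\epsilon_i(g_i)=0$ for every $i$.
\item[(b)] $\sum_{i\in\ell}g_i=0$ for every line $\ell$. Hence
$\sum_id_ig_i=0$ for every $d\in D$.
\item[(c)] If $i\ne j$ lie on a line $\ell$, then $\epsilon_j(g_i)=1$
exactly when $\ell=\ell_0$.
\end{enumerate}
By (a), the cocharacter $e_i$ commutes with $g_i$, so together they
define a homomorphism $\G_m\times\mu_2\to C$. Let $\theta_i(V)\in\F_2$
be the sum of the weights of $\G_m$ on the $(-1)$-eigenspace of $g_i$.
This is additive in $V$. Put $\theta=\sum_i\theta_i$.

We claim that for all $V\in\Rep(C)$,
\begin{equation}\label{theta}
 \theta(V)\equiv\nu(\ch_3V)\pmod 2 .
\end{equation}
We may assume that $V$ is irreducible. Its weights then form an orbit
$O$, each with multiplicity one, and $\Gamma_O$ acts by $(-1)^\psi$ for
some homomorphism $\psi:\Gamma_O\to\F_2$. Since $\epsilon_i\ne0$, we
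have $\sum_{\mu\in O}\langle\mu,e_i\rangle=|O|d_i/2$. If
$g_i\notin\Gamma_O$, then $g_i$ exchanges the weight spaces in pairs,
and the two members of a pair have the same $e_i$-weight. Thus
\[
 \theta_i(V)=
 \begin{cases}
  \psi(g_i)\,|O|\,d_i/2 & \text{if } g_i\in\Gamma_O,\\
  |O|\,d_i/4 & \text{if } g_i\notin\Gamma_O .
 \end{cases}
\]
There are four cases, in which we use Lemma \ref{orbits}.
\begin{itemize}
\item If $|O|=1$, then $d=2d'$ with $d'\in D$, and
$\theta(V)=\psi(\sum d'_ig_i)=0$ by (b).
\item If $|O|=2$, then again $d=2d'$. Writing $\Gamma_O=\ker\epsilon$,
we get $\theta(V)=\epsilon(\sum d'_ig_i)=0$.
\item If $|O|=4$, then $\theta(V)$ counts the $i\in\Sigma_O$ with
$g_i\notin\Gamma_O$. By (a) and (c) there are three of these if
$\Sigma_O=\ell_0$, and none otherwise.
\item If $|O|\ge8$, then every $\theta_i(V)$ is zero.
\end{itemize}
Comparison with \eqref{nu} proves \eqref{theta}.

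Now let $c_1(V)=c_2(V)=0$, and fix $i$. The Chow ring and the integral
cohomology ring of $B(\G_m\times\mu_2)$ are both $\Z[s,t]/(2t)$. Write
the restriction of $V$ as a sum of characters with multiplicities
$n_h\in\Z$ and first Chern classes $m_hs+\varepsilon_ht$. The
coefficient of $st$ in $\prod_h(1+m_hs+\varepsilon_ht)^{n_h}$ is
\[
 \Bigl(\sum n_hm_h\Bigr)\Bigl(\sum n_h\varepsilon_h\Bigr)
 -\sum n_hm_h\varepsilon_h\ \in\F_2 .
\]
The first factor vanishes because $c_1(V)=0$, and the last sum is
$\theta_i(V)$. So $c_2(V)=0$ forces $\theta_i(V)=0$. This holds for
every $i$, and \eqref{theta} finishes the proof.
\end{proof}

\subsection{A Relation among Characteristic Classes}

Put $e=\sum_{i\in\Pi}e_i$. For $q\in\Sym^nM$ with $n\ge3$, let
$\Xi(q)\in\F_2$ be the coefficient of $s^3t^{n-3}$ in
\[
 q(te+sv_+)-q(te+sv_-)\pmod 2 .
\]

\begin{proposition}\label{relation}
The functional $\Xi$ vanishes on the image of $\CH^n(BG)$ in $\Sym^nM$.
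For $k=\C$ it vanishes on the image of $MU^{2n}(BG)$ in
$H^{2n}(BT;\Z)=\Sym^nM$.
\end{proposition}

\begin{proof}
Conjugation by $\gamma\in\Gamma$ multiplies $e(-1)$ by the scalar
$((-1)^{\gamma_i})_i$, which lies in $Z$. So $e(-1)$ is central in $C$,
and multiplication gives a homomorphism $\mu_2\times C\to G$. By the
projective bundle formula and localization,
$\CH^*(B(\mu_2\times C))=\CH^*(BC)[t]/(2t)$. The pull-back of
$y\in\CH^n(BG)$ can therefore be written as $\sum_jy_jt^{n-j}$ with
$y_j\in\CH^j(BC)$. Restricting further along $v_\pm:\G_m\to C$ gives
\[
 \Xi(y|_T)\equiv\nu(y_3|_T)\pmod2 .
\]

Represent $y_3$ by a cycle $\sum n_h[Y_h]$ on $U_i/C$, with $i$ large.
The map $\Rep(C)\to K_0(U_i/C)$ is surjective, by homotopy invariance
and localization in equivariant $K$-theory \cite{Th}. Choose
$V\in\Rep(C)$ mapping to $\sum n_h[\mathcal O_{Y_h}]$. This class is
supported in codimension three. So $c_1(V)=c_2(V)=0$, and by
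Riemann-Roch $\ch_3V=y_3|_T$. Proposition \ref{congruence} shows that
$\nu(y_3|_T)$ is even.

Now let $k=\C$ and $y\in MU^{2n}(BG)$. Let $L$ be a finite skeleton of
$BC$ of large dimension. Landweber's K\"unneth formula \cite{La} says
that $MU^*(B\mu_2\times L)=MU^*(L)[[t]]/([2](t))$. We thus get
$y_3\in MU^6(L)$ whose image in $H^6(L;\Z)=H^6(BC;\Z)$ satisfies the
same congruence. The image of $y_3$ in connective $K$-theory gives an
element of $K^0(L)$ which is trivial on the $5$-skeleton, and whose
third Chern character is the rational cohomology class of $y_3$. By the
Atiyah-Segal theorem \cite{AS}, for $L$ large enough every element of
$K^0(L)$ agrees on the $7$-skeleton with an element of $\Rep(C)$.
Proposition \ref{congruence} applies as before.
\end{proof}

\subsection{A Cubic Invariant}

Let $I\subseteq\Z[M]$ be the augmentation ideal. The Chern character
identifies $I^n/I^{n+1}$ with $\Sym^nM$. So $I^3$ consists of the
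elements with $\ch_0=\ch_1=\ch_2=0$, and $\ch_3$ is integral on $I^3$.

\begin{lemma}\label{lift}
If $x\in I^3$ is $\Gamma$-invariant, there is a $\Gamma$-invariant
$f\in S^3$ with $\bar f=\ch_3(x)$.
\end{lemma}

\begin{proof}
The $5$-connected cover $BU\langle6\rangle$ of $BU$ represents $ku^6$.
By Bott periodicity, the third Chern character of the universal bundle
is the rational image of a generator $\iota$ of
$H^6(BU\langle6\rangle;\Z)$. The integral cohomology of
$BU\langle6\rangle$ is concentrated in even degrees
\cite{Si}, \cite[\S4]{AHS}; this is also a case of Wilson's splitting
theorem \cite{Wi}. Hence the Atiyah-Hirzebruch spectral sequence
collapses, and $\iota$ lifts to a class
$\tilde\iota\in MU^6(BU\langle6\rangle)$.

The map $ku^6(BT(\C))\to K^0(BT(\C))$ is injective, and its image is the
completion of $I^3$. So $x$ determines a unique homotopy class
$\tilde x:BT(\C)\to BU\langle6\rangle$. By uniqueness, $\tilde x$ is
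$\Gamma$-invariant. Take
$f=\tilde x^*\tilde\iota\in MU^6(BT(\C))=S^3$.
\end{proof}

For a line $\ell$, let $O_\ell\subseteq M$ be the set of the four
weights which vanish off $\ell$ and have $(a_i,b_i)=(1,0)$ or $(0,1)$ on
$\ell$, the second value occurring an even number of times. This is a
$\Gamma$-orbit. Let $\delta_\ell\in M^W$ be equal to $(1,1)$ on $\ell$
and zero elsewhere, and let $\alpha_i$ be the root equal to $(1,-1)$ at
$i$. The elements of $O_\ell$ are
$\frac12(\delta_\ell+\sum_{i\in\ell}\pm\alpha_i)$, with an even number
of minus signs.

\begin{lemma}\label{cubic}
There is a $\Gamma$-invariant $f\in S^3$ with $\nu(\bar f)=1$.
\end{lemma}

\begin{proof}
In $\Z[M]$ put
\[
 y_\ell=\sum_{\mu\in O_\ell}[\mu]-[\delta_\ell],\qquad
 x=\sum_{\text{rows }\ell}y_\ell-\sum_{\text{columns }\ell}y_\ell .
\]
Then $\ch_0(y_\ell)=3$, $\ch_1(y_\ell)=\delta_\ell$ and
$\ch_2(y_\ell)=\frac12\sum_{i\in\ell}\alpha_i^2$. Every point of $\Pi$
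lies on one row and one column, so these terms cancel in $x$. Thus
$x\in I^3$. By \eqref{nu}, the orbit $O_{\ell_0}$ contributes $1$ to
$\nu(\ch_3x)$ and the other orbits contribute zero. Apply Lemma
\ref{lift}.
\end{proof}

\subsection{Proof of Theorem \ref{point}}\label{final}

Let $\mathcal L$ consist of the three rows and the first two columns.
With $f$ as in Lemma \ref{cubic}, put
\[
 h=\prod_{\ell\in\mathcal L}\ \prod_{\mu\in O_\ell}x_\mu\in S^{20},
 \qquad
 F=\sum_{w\in W/\Gamma}w(fh).
\]
Both $f$ and $h$ are $\Gamma$-invariant, so $F$ is a well-defined
element of $\Omega^{23}(BT)^W$. We compute $\Xi(\bar F)$, working modulo
the ideal $(2,s^4)$.

Let $w\notin\Gamma$. The sum of the rows equals the sum of the columns,
so $w$ has odd sum along some $\ell\in\mathcal L$. Then
$\langle w\mu,e\rangle$ is even for all four $\mu\in O_\ell$. Hence
$(w\bar h)(te+sv_\pm)\equiv0$, and this term does not contribute.

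For $w=1$ every $\langle\mu,e\rangle$ is odd, so
\[
 \bar h(te+sv_\pm)\equiv t^{20-n_\pm}(t+s)^{n_\pm},
\]
where $n_\pm$ is the number of factors of $h$ with
$\langle\mu,v_\pm\rangle$ odd. The third row contributes $4$ to $n_+$
and $0$ to $n_-$. The other rows contribute nothing, and each of the two
columns contributes $2$ to both. So $n_+=8$ and $n_-=4$, and
$\bar h(te+sv_\pm)\equiv t^{20}$. The coefficient of $s^3$ in
$\bar f(te+sv_\pm)$ is $\bar f(v_\pm)$. Therefore
\[
 \Xi(\bar F)=\nu(\bar f)=1 ,
\]
and (1) and (2) follow from Proposition \ref{relation}.

The derived group of $G$ is $\SL_2^\Pi/Z[2]$, with
$Z[2]\cong\mu_2^4$. The quotient of $G$ by it is a split torus, so it is
reached from $G$ by successively passing to connected kernels of
characters. Part (3) now follows from (1) and the next lemma. \qed

\begin{lemma}
Let $H$ be a connected split reductive group, and let $H'$ be the kernel
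of a nontrivial character $\chi$ of $H$. Suppose that $H'$ is connected.
If $\Omega^*(BH')$ surjects onto the Weyl invariants for $H'$, then
$\Omega^*(BH)$ surjects onto the Weyl invariants for $H$.
\end{lemma}

\begin{proof}
The scheme $U_i/H'$ is the complement of the zero section in the line
bundle on $U_i/H$ defined by $\chi$. By localization,
$\Omega^*(U_i/H')=\Omega^*(U_i/H)/(c_1(\chi))$. The kernels of these
quotient maps form a tower with surjective transition maps
\cite[Lemma 18]{HML}. So $\Omega^*(BH)\to\Omega^*(BH')$ is surjective.

Let $S$ and $S'$ be the cobordism rings of the classifying spaces of the
two maximal tori. The Weyl groups agree, $S'=S/x_\chi S$, and $x_\chi$
is an invariant nonzerodivisor. Let $F_0\in S^n$ be invariant. By
hypothesis there is $y_0\in\Omega^n(BH)$ with
$F_0-\res(y_0)=x_\chi F_1$, and $F_1$ is again invariant. Repeating this
gives classes $y_j\in\Omega^{n-j}(BH)$. Since $c_1(\chi)$ is nilpotent
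at each level, the series $\sum_jc_1(\chi)^jy_j$ defines an element of
$\Omega^n(BH)$, and its restriction is $F_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHS} M. Ando, M. J. Hopkins and N. P. Strickland,
\emph{Elliptic spectra, the Witten genus and the theorem of the cube},
Invent. Math. 146 (2001).

\bibitem{AS} M. F. Atiyah and G. B. Segal, \emph{Equivariant $K$-theory
and completion}, J. Differential Geom. 3 (1969).

\bibitem{Ba} S. Baek, \emph{Integral Weyl invariants in Chow
characteristic images of spin and special Clifford groups},
arXiv:2607.18188.

\bibitem{BW} D. Benson and J. Wood, \emph{Integral invariants and
cohomology of $B\mathrm{Spin}(n)$}, Topology 34 (1995).

\bibitem{CPZ} B. Calm\`es, V. Petrov and K. Zainoulline,
\emph{Invariants, torsion indices and oriented cohomology of complete
flags}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).

\bibitem{CF} P. E. Conner and E. E. Floyd, \emph{Differentiable periodic
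maps}, Springer, 1964.

\bibitem{De} M. Demazure, \emph{Invariants sym\'etriques entiers des
groupes de Weyl et torsion}, Invent. Math. 21 (1973).

\bibitem{Fe} M. Feshbach, \emph{The image of $H^*(BG,\Z)$ in
$H^*(BT,\Z)$ for $G$ a compact Lie group with maximal torus $T$},
Topology 20 (1981).

\bibitem{Gr} A. Grothendieck, \emph{Torsion homologique et sections
rationnelles}, S\'eminaire Chevalley, 1958.

\bibitem{HML} J. Heller and J. Malag\'on-L\'opez, \emph{Equivariant
algebraic cobordism}, J. Reine Angew. Math. 684 (2013); arXiv:1006.5509.

\bibitem{HS} T. Holm and R. Sjamaar, \emph{Torsion and abelianization in
equivariant cohomology}, Transform. Groups 13 (2008).

\bibitem{KP} V. Kac and D. Peterson, \emph{Generalized invariants of
groups generated by reflections}, in Geometry Today, Birkh\"auser, 1985.

\bibitem{KR} A. A. Khan and C. Ravi, \emph{Equivariant generalized
cohomology via stacks}, arXiv:2209.07801.

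\bibitem{Kr} A. Krishna, \emph{Equivariant cobordism of schemes}, Doc.
Math. 17 (2012).

\bibitem{La} P. S. Landweber, \emph{Coherence, flatness and cobordism of
classifying spaces}, Proc. Advanced Study Institute on Algebraic
Topology, Aarhus, 1970.

\bibitem{LM} M. Levine and F. Morel, \emph{Algebraic cobordism},
Springer, 2007.

\bibitem{Me} N. D. Mermin, \emph{Simple unified form for the major
no-hidden-variables theorems}, Phys. Rev. Lett. 65 (1990).

\bibitem{Pr} A. Preygel, \emph{Algebraic cobordism of varieties with
$G$-bundles}, arXiv:1007.0224.

\bibitem{Sc} F. Scavia, \emph{Torsion classes in the equivariant Chow
groups of algebraic tori}, arXiv:2001.06992.

\bibitem{Si} W. M. Singer, \emph{Connective fiberings over $BU$ and
$U$}, Topology 7 (1968).

\bibitem{Th} R. W. Thomason, \emph{Algebraic $K$-theory of group scheme
actions}, Ann. of Math. Stud. 113, 1987.

\bibitem{VY} A. Vishik and N. Yagita, \emph{Algebraic cobordisms of a
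Pfister quadric}, J. London Math. Soc. 76 (2007).

\bibitem{Wi} W. S. Wilson, \emph{The $\Omega$-spectrum for
Brown-Peterson cohomology, Part II}, Amer. J. Math. 97 (1975).

\bibitem{Ya} N. Yagita, \emph{Note on restriction maps of Chow rings to
Weyl group invariants}, Kodai Math. J. 40 (2017).

\end{thebibliography}

\end{document}
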